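# A necessary and sufficient condition for the annealed central limit theorem for random walks in random environment on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dichotomy for ballistic random walks on a strip in a mixing random environment, with no ellipticity assumption. If a certain moment of the crossing times is finite, the annealed invariance principle holds, and for lazy walks so does the local limit theorem. If it is infinite, the probability of every window of width $K\sqrt t$ tends to zero. Under the mixing condition of Roitershtein's central limit theorem, the criterion reduces to $\mathbb E^\pi T_1^2<\infty$.

## 1. Introduction

### 1.1 The model

The environment is a stationary sequence $\omega_n=(p_n,r_n,q_n)$, $n\in\mathbb Z$, of triples of nonnegative $d\times d$ matrices with $p_n+r_n+q_n$ stochastic. Given $\omega$, the walk $(\xi_t,y_t)$ on $\mathbb Z\times\{1,\dots,d\}$ jumps from $(n,i)$ to $(n+1,j)$, $(n,j)$, $(n-1,j)$ with probabilities $p_n(i,j)$, $r_n(i,j)$, $q_n(i,j)$. It starts in layer $0$, with an initial law that may depend on $\omega$. We write $P_\omega$ for quenched and $\mathbb P$ for annealed probabilities.

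Let $T_n$ be the hitting time of layer $n$. Let $\eta_n(i,j)$ be the quenched probability that the walk from $(n,i)$ first enters layer $n+1$ at height $j$. Put
$$\gamma_n=(I-q_n\eta_{n-1}-r_n)^{-1},\qquad a_n=\gamma_nq_n .$$
The norm of a nonnegative matrix is its largest row sum.

Let $\alpha(n)$, $\rho(n)$, $\phi(n)$ be the strong mixing, maximal correlation and uniform mixing coefficients between $\sigma(\omega_k:k\le0)$ and $\sigma(\omega_k:k\ge n)$. Recall that $\rho\le2\sqrt\phi$ [2]. A sequence is *rapid* if it is $O(n^{-A})$ for every $A$.

### 1.2 Previous results

The model is due to Bolthausen and Goldsheid [1]. For $d=1$, annealed limit laws were obtained in [9] for i.i.d. environments, and in [13, §2.2] and [10] for classes of dependent ones. On the strip, the best annealed results I know of are the following.

**Roitershtein [12, Theorem 2.5]** proved that $(\xi_t-vt)/\sqrt t$ is asymptotically normal. He assumes the nondegeneracy Condition C of [1], which includes $\eta_0(i,j)>0$ for all $i,j$, together with:

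- (i) the row sums of $p_0$ are bounded away from zero;
- (ii) $E\|a_0a_{-1}\cdots a_{-k+1}\|^2$ decays exponentially (the factors are ordered as in the proofs of [12]);
- (iii) $\sum_n\sqrt{\phi(n)}<\infty$;
- (iv) an exponential contraction condition on the matrices $\eta_n$.

**Dolgopyat and Goldsheid** treated i.i.d. uniformly elliptic environments. They obtained stable laws in the non-diffusive regime, under a non-arithmeticity condition [4]. They also proved local limit theorems under (ii) and the uniform laziness condition $r_0(i,i)\ge\kappa>0$ [5].

Quenched central limit theorems are proved in [6, 5]. The present paper concerns the annealed law.

### 1.3 New results

We assume throughout:

- **(T)** For a.e. $\omega$, from every starting site, $\xi_t\to+\infty$ a.s.
- **(I)** With positive probability, some site is accessible from all sites of layer $0$.
- **(M)** Either $\sum_k\rho(2^k)<\infty$, or $\alpha(n)$ is rapid.

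Some condition like (I) is needed to exclude non-communicating lanes with different speeds. Transition probabilities may vanish or be arbitrarily small. The first alternative in (M) is Ibragimov's condition [8], which allows $\rho(n)$ of order $(\log n)^{-1-\delta}$.

Section 2 shows that $\pi_\omega=\lim_n e_i\eta_{-n}\cdots\eta_{-1}$ exists. With this initial law, the crossing times $\tau_n=T_{n+1}-T_n$ extend to a stationary sequence $(\tau_n)_{n\in\mathbb Z}$. For every initial law, $\xi_t/t\to v=1/\mu$ a.s., where $\mu=\mathbb E\tau_0\le\infty$. For $0<\beta<1$ define
$$\Gamma_\beta=\mathbb E\Big[\tau_0\sum_{|j|\le\tau_0^\beta}\tau_j\Big].$$

**Theorem 1 (dichotomy).** Assume $v>0$. Then $\Gamma_\beta$ is finite either for all $\beta\in(0,1)$ or for none. The following holds for every initial law.

**(a)** If $\Gamma_\beta<\infty$, then $s^2=\lim_n n^{-1}\mathrm{Var}(\tau_0+\dots+\tau_{n-1})$ exists and is finite. With $\sigma^2=v^3s^2$ and $\mathsf B$ a standard Brownian motion,
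$$\Big(\frac{T_{\lfloor nu\rfloor}-\mu nu}{\sqrt n}\Big)_{u\ge0}\Rightarrow s\mathsf B,\qquad \Big(\frac{\xi_{\lfloor nu\rfloor}-vnu}{\sqrt n}\Big)_{u\ge0}\Rightarrow\sigma \mathsf B .$$
Moreover $\sigma>0$, unless the walk started from $\pi$ is a.s. self-avoiding.

**(b)** If $\Gamma_\beta=\infty$, then for every $K$,
$$\sup_{b}\mathbb P(|T_n-b|\le K\sqrt n)\to0,\qquad \sup_b\mathbb P(|\xi_t-b|\le K\sqrt t)\to0 .$$

Thus tightness at scale $\sqrt t$, with any deterministic centering and along any subsequence, already implies the invariance principle.

**Theorem 2 (checking the criterion).**

**(a)** If $\sum_n\sqrt{\phi(n)}<\infty$, then $\Gamma_\beta<\infty$ if and only if $\mathbb E\tau_0^2<\infty$.

**(b)** In general, $\mathbb E\tau_0^2<\infty$ is necessary for $\Gamma_\beta<\infty$, and $\mathbb E\tau_0^{2+\delta}<\infty$ for some $\delta>0$ is sufficient.

**(c)** Let $G_k=\|a_0a_{-1}\cdots a_{-k+1}\gamma_{-k}\|$. If $\sum_{k\ge0}(k+1)^2\|G_k\|_{L^p}<\infty$ for some $p>2$, then $\Gamma_\beta<\infty$. This holds whenever $\|\gamma_0\|$ is bounded and (ii) holds.

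**(d)** There is an exponentially $\alpha$-mixing environment with $\mathbb E\tau_0^2<\infty$ and $\Gamma_\beta=\infty$.

Let $\mathfrak n_\sigma$ denote the $N(0,\sigma^2)$ density.

**Theorem 3 (local limit theorem).** Suppose that $\Gamma_\beta<\infty$, and that with positive probability the walk started from $\pi$ stays put at some step. Then there is a probability vector $(\nu_i)$ such that, for every initial law, every $i$ and every $K$,
$$\sup_{|x-vt|\le K\sqrt t}\Big|\sqrt t\,\mathbb P(\xi_t=x,\,y_t=i)-\nu_i\,\mathfrak n_\sigma\Big(\frac{x-vt}{\sqrt t}\Big)\Big|\to0 .$$

**Comparison.** The hypotheses of [12, Theorem 2.5], and those of the local limit theorems of [5], imply (T), (I), (M), (ii) and the boundedness of $\|\gamma_0\|$. Both settings are therefore covered by Theorem 2(c). The improvements are these.

- Under (iii), conditions (i), (ii) and (iv) are replaced by the single condition $\mathbb E^\pi T_1^2<\infty$, which is also necessary. Condition C is weakened to (I).
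- Condition (iii) is weakened to (M), still with an exact criterion.
- The central limit theorem becomes an invariance principle.
- The annealed local limit theorem no longer needs independence, ellipticity or uniform laziness.

**Method.** Coupling from the past [11] makes $\tau_0$ a function of a short random window of a mixing sequence. We then combine the classical doubling method for $\rho$-mixing sequences [8] with the nonnegativity of the crossing times. This gives two-sided variance bounds under a first moment assumption only (Proposition 8). Both halves of Theorem 1 follow from these bounds.

## 2. Coding the walk

### 2.1 A mixing sequence

Let $U_n=(U_{n,i,t})_{i\le d,\,t\ge1}$, $n\in\mathbb Z$, be arrays of i.i.d. uniform variables independent of $\omega$. Put $W_n=(\omega_n,U_n)$. Let $\theta$ be the shift, and write $f_j=f\circ\theta^j$. A function or event is *$m$-local* if it is measurable with respect to $W_{-m},\dots,W_0$.

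Put $(\bar\rho,\bar\alpha)=(\rho,0)$ or $(0,16\alpha)$, according to which alternative of (M) holds. If $A$ and $B$ are bounded complex functions of $(W_k)_{k\le0}$ and $(W_k)_{k\ge g}$ respectively, with $g\ge1$, then
$$|\mathbb E AB-\mathbb EA\,\mathbb EB|\le\bar\rho(g)\,\mathrm{sd}(A)\,\mathrm{sd}(B)+\bar\alpha(g)\|A\|_\infty\|B\|_\infty .\tag{1}$$
Indeed, $A$ and $B$ are independent given $\omega$, so it suffices to apply the usual covariance inequalities to $\mathbb E[A|\omega]$ and $\mathbb E[B|\omega]$.

In particular, every power of $\theta$ is ergodic. Since $\bar\rho(2^k)$ is monotone and summable, we also have $\bar\rho(g)\log g\to0$.

**Lemma 4.** Let $A_k$ be $\lceil\sqrt k\rceil$-local events with $\liminf\mathbb P(A_k)>0$. Then $\mathbb P(\theta^xW\notin A_k\text{ for all }0\le x\le k)$ is rapid.

*Proof.* Put $g=\lceil\sqrt k\rceil$. Let $z_j$ be the probability that $A_k$ fails at the first $2^j$ of the shifts $0,2g,4g,\dots$. By (1),
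$$z_{j+1}\le(z_j+\bar\rho(g))z_j+\bar\alpha(g).$$
Fix $\delta<1/4$. There is $j_0$ such that $z_{j_0}\le\delta$ and $\bar\rho(g)\le\delta$ for all large $k$. Since $z_j$ is nonincreasing, $z_J\le(2\delta)^{J-j_0}+2\bar\alpha(g)$ for $J\ge j_0$. Take $J=\lfloor\frac14\log_2k\rfloor$. As $\delta$ is arbitrary, the lemma follows. ∎

### 2.2 The stationary walk

Let $\chi_{n,i}$ be the walk started at $(n,i)$, driven by $U_{n,i,\cdot}$, and stopped on reaching layer $n+1$. Call its endpoint $(n+1,F_n(i))$. Given $\omega$, these *crossings* are independent, and concatenating them produces the walk from any starting site. The event that $\chi_{n,i}$ stays in layers $\ge x$ is determined by $W_x,\dots,W_n$, and so is the path on that event.

Let $\mathcal C_x$ be the event that the $d$ concatenated paths from layer $x-L$ to layer $x$ stay in layers $\ge x-2L$ and have the same endpoint. The event $\mathcal C_0$ is $2L$-local.

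We claim that $\mathbb P(\mathcal C_0)>0$ for some $L$. By (I) and (T), for some $L$ and $j$ the following has positive probability: every site of layer $0$ is joined to $(L,j)$ by a possible path that stays in layers $[-L,L-1]$ until its last step. Fix such an $\omega$. For every site in layers $0,\dots,L-1$ that admits such a path to $(L,j)$, choose one and retain its first crossing. This crossing ends at another such site or at $(L,j)$. With positive quenched probability all the retained crossings are realized, and then $\mathcal C_L$ occurs. This proves the claim, and we fix $L$.

By ergodicity, $\mathcal C_x$ occurs for arbitrarily large positive and negative $x$. Hence there is a unique sequence $(Y_n)_{n\in\mathbb Z}$ with $Y_{n+1}=F_n(Y_n)$, namely
$$Y_n=\lim_{k\to\infty}F_{n-1}\circ\dots\circ F_{n-k}(i).$$
Given $\omega$, the height $Y_0$ has law $\pi_\omega$ and is independent of $(U_n)_{n\ge0}$.

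Put $\chi_n=\chi_{n,Y_n}$. Let $\tau_n$ be its duration and $n-D_n$ the lowest layer it visits. These are stationary sequences, and $\chi_n$ is a function of $(W_k)_{k\le n}$. The concatenation $\chi_0\chi_1\cdots$ is the walk started from $\pi$. From now on, $\xi_t$ and $T_n$ refer to this walk.

A walk with any other initial law, denoted by primes, merges with it at the first $x\ge L$ for which $\mathcal C_x$ occurs, if not earlier. Therefore
$$\sup_n|T'_n-T_n|<\infty,\qquad\sup_t|\xi_t'-\xi_t|<\infty\quad\text{a.s.}\tag2$$
So it suffices to prove Theorem 1 for the initial law $\pi$.

Let $\xi_t^*=\max_{u\le t}\xi_u=\max\{n:T_n\le t\}$. The ergodic theorem gives $T_n/n\to\mu$, hence $\xi^*_t/t\to v$. Also
$$0\le\xi_t^*-\xi_t\le D_{\xi^*_t}\le\tau_{\xi_t^*}.\tag3$$
If $\mu<\infty$, then $\tau_n/n\to0$, so $\xi_t/t\to v$. If $\mu=\infty$, the same conclusion follows from (T). **From now on we assume $\mu<\infty$.**

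### 2.3 The coding radius

Let $R$ be the least $m$ with the following property: for some $x\in[-m+2L,0]$, the event $\mathcal C_x$ occurs and $\chi_x,\dots,\chi_0$ stay in layers $\ge-m$.

On $\mathcal C_x$, the height $Y_x$ can be read from $W_{x-2L},\dots,W_{x-1}$. Hence $\{R\le m\}$ is $m$-local, and on this event $\chi_0$ is determined by $W_{-m},\dots,W_0$.

**Lemma 5.** The sequences $\mathbb P(D_0>m)$ and $\mathbb P(R>m)$ are rapid.

*Proof.* Let $b_l(\omega)=\max_iP_\omega^{(0,i)}(\text{the walk ever hits layer }-l)$. By (T), $b_l\downarrow0$ a.s. By the Markov property, $b_{l+l'}(\omega)\le b_l(\omega)b_{l'}(\theta^{-l}\omega)$. Choose $l_0$ with $\mathbb P(b_{l_0}\le\frac12)>0$. The ergodic theorem for $\theta^{l_0}$ then gives $c>0$ such that a.s. $b_l\le e^{-cl}$ for all large $l$.

Put $l=\lceil\sqrt k\rceil$. Call layer $x$ *good* if, from each of its sites, the quenched probability of hitting layer $x-l$ before layer $x+1$ is at most $e^{-cl}$. Goodness of layer $0$ is $l$-local, and its probability tends to $1$. By Lemma 4, outside an event of rapid probability there is a good $x\in[-k,0]$.

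Fix such an $\omega$ and $x$. Suppose $D_0\ge2k$ and $\tau_0\le e^{cl/2}$. Then at some time $t\le e^{cl/2}$ the walk is in layer $x$ and goes on to hit $x-l$ before $x+1$. By a union bound over $t$, this has quenched probability at most $2e^{-cl/2}$. Since also $\mathbb P(\tau_0>e^{cl/2})\le\mu e^{-cl/2}$, the tail of $D_0$ is rapid.

Finally, for $m\ge4L$,
$$\mathbb P(R>m)\le\mathbb P(\text{no }\mathcal C_x\text{ occurs with }-m/2\le x\le0)+(m+1)\,\mathbb P(D_0>m/2).$$
Lemma 4 applies to the first term. ∎

## 3. Variance estimates

Write
$$S_nf=\sum_{j=0}^{n-1}f_j,\qquad V_n(f)=\frac{\mathrm{Var}(S_nf)}n,\qquad\|f\|_*=\sup_nV_n(f)^{1/2}.$$
Then $\|\cdot\|_*$ is a seminorm. For an integer $n$ put $n'=\lfloor n/2\rfloor$. The *chain* of $n$ is $n,n',n'',\dots,1$. It has at most one member in each interval $[2^k,2^{k+1})$.

**Splitting.** Let $f$ be $g$-local, with $g\ge1$, and let $n\ge2$. Put $A=S_{n'}f$ and $B=A\circ\theta^{n'+2g}$. Then (1) applies to functions of $A$ and $B$ with gap $g$, and
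$$S_nf-A-B\ \text{ is a signed sum of at most $4g$ shifts of }f.\tag4$$

Call $h$ *tame* if, for some constant $C$, we have $|h|\le C(1+R)^C$ and each $h1_{\{R=m\}}$ is $(m+C)$-local.

**Lemma 6.** There are a nonincreasing sequence $\delta_n$ with $\sum_k\delta_{2^k}<\infty$, and rapid sequences $e_n,\tilde e_n$, with the following properties.

(a) If $n\ge2$ and $f$ is bounded and $\lceil n^{1/4}\rceil$-local, then
$$|V_n(f)-V_{n'}(f)|\le\delta_n\big(V_{n'}(f)+\|f\|_2^2\big)+e_n\|f\|_\infty^2 .$$

(b) If $m\ge1$ and $f$ is bounded and $m$-local, then $\|f\|_*^2\le Cm^4\|f\|_2^2+\tilde e_m\|f\|_\infty^2$.

(c) If $h$ is tame, then $\|h\|_*<\infty$ and $\|h-h1_{\{R\le m\}}\|_*\to0$.

*Proof.* (a) Use the splitting with $g=\lceil n^{1/4}\rceil$. By (1),
$$|\mathrm{Var}(A+B)-2n'V_{n'}|\le n\bar\rho(g)V_{n'}+n^2\bar\alpha(g)\|f\|_\infty^2 .$$
By (4) and the bound $\mathrm{sd}(A+B)\le\sqrt{2nV_{n'}}$,
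$$|\mathrm{Var}(S_nf)-\mathrm{Var}(A+B)|\le8g\|f\|_2\sqrt{2nV_{n'}}+16g^2\|f\|_2^2 .$$
Dividing by $n$ gives (a) with $\delta_n=\bar\rho(g)+Cn^{-1/4}$ and $e_n=n\bar\alpha(g)$.

(b) For $n\le m^4$ we have $V_n(f)\le m^4\|f\|_2^2$. For larger $n$, iterate (a) along the chain, using $\prod_k(1+\delta_{2^k})<\infty$. This gives (b) with $\tilde e_m=C\sum_{n>m^4}e_n$.

(c) By (b) and Lemma 5, $\|h1_{\{R=m\}}\|_*$ is rapid. The series $\sum_mh1_{\{R=m\}}$ converges to $h$ in $L^2$, so the triangle inequality applies. ∎

**Lemma 7.** Let $A,G\ge0$ be bounded, with $\mathbb E(A+G)\le\mu n$ and $G\in\{0\}\cup[4\mu n,\infty)$. Put $I=\mathbb E[(A+G)^2-A^2]$. Then
$$\tfrac12\mathbb EG^2\le\tfrac12I\le\mathrm{Var}(A+G)-\mathrm{Var}A\le I .$$

*Proof.* The difference of the variances equals $I-\mathbb EG\,(2\mathbb EA+\mathbb EG)$. The subtracted term is nonnegative and at most $2\mu n\,\mathbb EG\le\frac12\mathbb EG^2\le\frac12I$. ∎

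Fix $\beta\in(0,1)$ and a large number $M$. Decompose $\tau_0=X+Z$, where
$$X=\tau_0\,1\{\tau_0>M,\ R\le\tau_0^{\beta/40}\}.$$
Then $0\le Z\le M+R^{40/\beta}$, so $Z$ is tame. For $y\ge1$, the truncation $X1_{\{X\le y\}}$ is $\lceil y^{\beta/40}\rceil$-local. Define
$$X^{[n]}=X1_{\{X^\beta\le n\}},\qquad u_n=V_n(X^{[n]}),$$
$$I_n=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\,\mathbb E\big[X_0X_j;\ n'<(X_0\vee X_j)^\beta\le n\big],$$
and let $H_n$ be the sum of $I_k$ over the chain of $n$.

A pair with $X_0X_j>0$ and $w:=(X_0\vee X_j)^\beta\le n$ can contribute at only one member $k$ of the chain, the one with $k'<w\le k$. This member satisfies $w\le k<3w$. The weight of the pair is thus at least $\frac12$ if $|j|\le w/2$, and is zero if $|j|\ge3w$. By stationarity,
$$\|X^{[n]}\|_2^2\le H_n\le2\,\mathbb E\Big[X_0\sum_{|j|\le3X_0^\beta}X_j\Big],\qquad \liminf_nH_n\ge\frac12\,\mathbb E\Big[X_0\sum_{|j|\le X_0^\beta/2}X_j\Big].\tag5$$

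**Proposition 8.** There are numbers $\varepsilon_M\to0$ such that, for all large $M$ and all $n$,
$$\tfrac14H_n-1\le u_n\le2H_n+2\varepsilon_M .$$

*Proof.* If $k\le M^\beta$, then $u_k=H_k=0$. Let $k>M^\beta$. For large $M$ we have $(k')^{1/\beta}\ge4\mu k$. Lemma 7 with $A=S_kX^{[k']}$ and $A+G=S_kX^{[k]}$ gives
$$\tfrac12I_k\le u_k-V_k(X^{[k']})\le I_k .$$
Lemma 6(a) and (5) give
$$|V_k(X^{[k']})-u_{k'}|\le(\delta_k+k^{2/\beta}e_k)(u_{k'}+H_{k'}+1).$$
Let $\varepsilon_M$ be the supremum, over all chains, of the sum of $\delta_k+k^{2/\beta}e_k$ over the members $k>M^\beta$. Then $\varepsilon_M\to0$, and we take $M$ so large that $\varepsilon_M\le\frac1{12}$.

Let $\bar u$ be the maximum of $u_k$ on the chain of $n$. Summing the two displays, we get for each member $k$ of this chain
$$\tfrac12H_k-\varepsilon_M(\bar u+H_n+1)\le u_k\le H_n+\varepsilon_M(\bar u+H_n+1).$$
The upper bound yields $\bar u\le2H_n+2\varepsilon_M$. Inserting this in the lower bound with $k=n$ completes the proof. ∎

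## 4. Proof of Theorem 1(a)

Assume $\Gamma_{\beta_0}<\infty$ for some $\beta_0\in(0,1)$. Use the decomposition $\tau_0=X+Z$ with some $\beta<\beta_0$.

**Step 1: approximation.** Put
$$\Gamma(M)=\mathbb E\Big[\tau_0\sum_{|j|\le\tau_0^{\beta_0}}\tau_j;\ \tau_0>M\Big],$$
which tends to $0$ as $M\to\infty$. For large $M$, (5) gives $H_n\le2\Gamma(M)$ for all $n$. Moreover,
$$V_n(X-X^{[n]})\le\sum_{|j|<n}\mathbb E[X_0X_j;\ X_0^\beta>n]\le\Gamma(M).$$
By Proposition 8, $\|X\|_*\to0$ as $M\to\infty$. Since $Z$ is tame, Lemma 6(c) shows that $\|\tau_0\|_*<\infty$ and that $\tau_0$ is a $\|\cdot\|_*$-limit of bounded local functions.

**Step 2: finite-dimensional distributions.** We use Ibragimov's classical theorems ([7, Theorem 18.5.4] and [8, Theorem 2.2]). They state that if a bounded stationary sequence satisfies $\sum_n\alpha(n)<\infty$ or $\sum_k\rho(2^k)<\infty$, then $\mathrm{Var}(S_n)/n$ converges, and $(S_n-\mathbb ES_n)/\sqrt n$ converges in law to the centered, possibly degenerate, normal distribution with the limiting variance.

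These theorems apply to $(h_j)$ for bounded local $h$. Sums of $h_j$ over disjoint macroscopic intervals are asymptotically independent: delete $\lceil n^{1/4}\rceil$ terms from the start of each interval, and apply (1) to characteristic functions.

By Step 1, these conclusions pass to $\tau_0$. Thus $V_n(\tau_0)\to s^2$, and the finite-dimensional distributions of the hitting time process converge to those of $s\mathsf B$.

**Step 3: tightness.** Let $L_n=(\mu n-T_n)_+$. Then
$$L_n\le\mu n,\qquad\|L_n\|_2\le C\sqrt n,\qquad L_{n+k}\le L_n+L_k\circ\theta^n.$$
We claim that
$$\|L_n\|_4\le C\sqrt n.\tag6$$

For large $n$, put $g=\lceil n^{1/4}\rceil$, $k=n'-g$, $A=L_k$ and $B=L_k\circ\theta^{k+2g}$. Then $L_n\le A+B+(2g+1)\mu$.

In the definition of $B$, replace each $\tau_j$ by $\tau_j1_{\{R_j\le g\}}$. The result is bounded by $\mu n$, depends only on $(W_j)_{j\ge k+g}$, and equals $B$ outside an event of rapid probability. Hence (1) gives
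$$\mathbb EA^2B^2\le Cn^2+\bar\rho(g)\,\mathbb EL_k^4.$$
Since $(A+B)^4\le\frac54(A^4+B^4)+38A^2B^2$, we obtain for large $n$
$$\|L_n\|_4\le3^{1/4}\|L_k\|_4+C\sqrt n .$$
As $k\le n/2$ and $3^{1/4}<\sqrt2$, (6) follows by induction.

Let $L_n^*=\max_{0\le j\le k\le n}\big(\mu(k-j)-(T_k-T_j)\big)$. Every integer interval is a disjoint union of dyadic intervals, at most two of each length. So (6) gives
$$\|L_n^*\|_4\le C\sum_{2^l\le n}(n2^{-l})^{1/4}2^{l/2}\le C\sqrt n .$$

Cover $[0,n]$ by $N$ blocks of length $\lceil n/N\rceil$. Outside an event of probability $O(\varepsilon^{-4}/N)$, the process $T_k-\mu k$ drops by at most $\varepsilon\sqrt n$ within each block. On each block it then lies between its initial value minus $\varepsilon\sqrt n$ and its final value plus $\varepsilon\sqrt n$. By Step 2, the limiting probability that some block increment exceeds $\varepsilon\sqrt n$ in absolute value tends to $0$ as $N\to\infty$. This proves tightness.

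**Step 4: the position.** With $k=\xi_t^*$ we have $0\le t-T_k<\tau_k$. By (3),
$$\xi_t-vt=-v(T_k-\mu k)+O(\tau_k).$$
Since $\tau_0\in L^2$, we have $\max_{k\le n}\tau_k=o(\sqrt n)$ a.s. Since $\xi_t^*/t\to v$, a random time change gives the limit $-vs\mathsf B(v\,\cdot)$, which has the law of $\sigma\mathsf B$.

**Step 5: nondegeneracy.** As in [6, 12], the crossings are independent given $\omega$ and $(Y_n)_{n\ge0}$. Hence
$$s^2\ge\mathbb E\,\mathrm{Var}(\tau_0\mid\omega,Y_0,Y_1).$$
Suppose that the walk can revisit a site. On completing a loop, it can immediately repeat that loop without reaching a new layer. This changes the duration of the current crossing but not its endpoints. So the conditional variance is positive with positive probability. ∎

## 5. Proof of Theorem 1(b)

Assume $\Gamma_{\beta_0}=\infty$ for some $\beta_0\in(0,1)$. Use the decomposition $\tau_0=X+Z$ with some $\beta\in(\beta_0,1)$. Fix $M$ so large that Proposition 8 holds and $x^{\beta_0}\le x^\beta/2$ for $x>M$.

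**Step 1: $u_n\to\infty$.** By (5) and Proposition 8, it suffices to show that $\mathbb E[X_0\sum_{|j|\le X_0^{\beta_0}}X_j]=\infty$.

Suppose this expectation is finite. Then $X,\tau_0\in L^2$. Put $\delta=(1-\beta_0)/2$. Since $Z$ has all moments, so does $Z^*=\sup_j(1+|j|)^{-\delta}Z_j$. By Hölder's inequality,
$$\mathbb E\Big[X_0\sum_{|j|\le X_0^{\beta_0}}Z_j\Big]\le6\,\mathbb E[X_0^{1+\beta_0+\delta}Z^*]<\infty,$$
$$\mathbb E\Big[Z_0\sum_{|j|\le Z_0^{\beta_0}}\tau_j\Big]\le\|\tau_0\|_2\sum_j\|Z1_{\{Z\ge|j|\}}\|_2<\infty .$$
Because $XZ=0$, the three expectations add up to $\Gamma_{\beta_0}$. This is a contradiction.

**Step 2: reduction to characteristic functions.** For large $n$, let $f=X1_{\{X\le n\}}$. It is $g$-local with $g=\lceil n^{\beta/40}\rceil$. We will prove that
$$\int_0^1\big|\mathbb Ee^{i\lambda S_nf/\sqrt n}\big|\,d\lambda\to0.\tag7$$

Esseen's concentration inequality states that, for any real random variable $A$,
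$$\sup_b\mathbb P(|A-b|\le1)\le C\int_{-1}^1|\mathbb Ee^{i\lambda A}|\,d\lambda.$$
Also $\mathbb P(S_nf\ne S_nX)\le n\mathbb P(\tau_0>n)\to0$, and $\mathrm{Var}(S_nZ)=O(n)$. So (7) implies the assertion for $T_n$.

Let $\ell=n_0<n_1<\dots<n_J=n$ be the members of the chain of $n$ that are at least $n^{\beta/5}$. Then $\ell\le3n^{\beta/5}$ and $n/(2\ell)\le2^J\le n$. With $\tilde S$ an independent copy of $S_\ell f$, put
$$\Delta=\mathbb E\big[(S_\ell f-\tilde S)^2\wedge n\big].$$

**Step 3: the initial scale.** We claim that
$$\Delta/\ell\to\infty,\qquad\mathbb E(f^2\wedge n)\le Cg^4\Delta/\ell.\tag8$$

Write $f=X^{[\ell]}+h$, where $h=X1\{\ell^{1/\beta}<X\le n\}$. For large $n$,
$$A:=S_\ell X^{[\ell]}\le\ell^{1+1/\beta}\le\sqrt n/2.$$
Put $G=(S_\ell f\wedge\sqrt n)-A$. Then $G\ge\frac12(S_\ell h\wedge\sqrt n)$, and $G\in\{0\}\cup[4\mu\ell,\infty)$. Lemma 7 gives
$$\Delta\ge2\,\mathrm{Var}(S_\ell f\wedge\sqrt n)\ge2\ell u_\ell+\tfrac14\mathbb E\big[(S_\ell h)^2\wedge n\big].\tag9$$
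Together with Step 1, this proves the first claim in (8).

For $x>0$, let $z=\mathbb P(h>x)$. Then $z\le\mu\ell^{-1/\beta}\le1/\ell$. If $z\ge1/n$, Lemma 6(b) shows that the count $S_\ell1_{\{h>x\}}$ has second moment at most $Cg^4\ell z$. Its mean is $\ell z$, so by Cauchy–Schwarz it is positive with probability at least $\ell z/(Cg^4)$. Hence, for all $x>0$,
$$\mathbb P(h>x)\le Cg^4\ell^{-1}\,\mathbb P(S_\ell h>x)+1/n .$$
Integrating against $2x\,dx$ over $[0,\sqrt n]$ and using (9) gives
$$\mathbb E(h^2\wedge n)\le Cg^4\Delta/\ell+1.$$
Finally, $\|X^{[\ell]}\|_2^2\le H_\ell\le4u_\ell+4\le C\Delta/\ell$. This proves (8).

**Step 4: choosing a frequency.** For $\lambda\in[0,1]$ and a real random variable $A$ with independent copy $\tilde A$, define $\mathsf d(A)\ge0$ by
$$\mathsf d(A)^2=1-|\mathbb Ee^{i\lambda A/\sqrt n}|^2=2\,\mathbb E\sin^2\frac{\lambda(A-\tilde A)}{2\sqrt n}.$$
Thus $\mathsf d(A)=\mathrm{sd}(e^{i\lambda A/\sqrt n})$. Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, we have $\mathsf d(A\pm B)\le\mathsf d(A)+\mathsf d(B)$ for arbitrary $A$ and $B$.

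Put $\kappa=\sqrt{\Delta/n}$. By (8),
$$\mathsf d(f)\le\|e^{i\lambda f/\sqrt n}-1\|_2\le Cg^2\ell^{-1/2}\kappa.\tag{10}$$

If $\Lambda\subset[0,1]$ has measure at least $\delta$, then
$$\int_\Lambda(1-\cos\lambda y)\,d\lambda\ge c_\delta(y^2\wedge1)\qquad(y\in\mathbb R).$$
For $|y|\le1$, this follows from $1-\cos\lambda y\ge\lambda^2y^2/4$. For $|y|\ge1$, the set of $\lambda\in[0,1]$ with $\lambda y$ within $\delta/10$ of $2\pi\mathbb Z$ has measure at most $\delta/2$.

Suppose (7) fails. Then for some $\delta>0$ and infinitely many $n$, the set
$$\Lambda=\{\lambda\in[0,1]:|\mathbb Ee^{i\lambda S_nf/\sqrt n}|\ge\delta\}$$
has measure at least $\delta$. The preceding inequality gives $\int_\Lambda\mathsf d(S_\ell f)^2d\lambda\ge c_\delta\kappa^2$. So we can choose $\lambda\in\Lambda$ for which the numbers $d_j=\mathsf d(S_{n_j}f)$ satisfy
$$d_0\ge c\kappa,\qquad d_J^2\le1-\delta^2,\tag{11}$$
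with $c>0$ independent of $n$.

**Step 5: doubling.** Let $\Phi(x)=1-(1-x)^2$. On $[0,1]$ it is increasing, $\Phi(x)\ge x$, and $\Phi(tx)\ge t\Phi(x)$ for $t\in[0,1]$.

Split $S_{n_{j+1}}f$ as in (4). By (1),
$$|\mathbb Ee^{i\lambda(A+B)/\sqrt n}|\le1-(1-\bar\rho(g))d_j^2+\bar\alpha(g).$$
Therefore
$$d_{j+1}\ge(1-\bar\rho(g))\sqrt{\Phi(d_j^2)}-\mathcal E,\qquad \mathcal E=4g\,\mathsf d(f)+\sqrt{3\bar\alpha(g)}.\tag{12}$$
We have $g^3\ell^{-1/2}=O(n^{-\beta/40})$ and $\kappa\ge n^{-1/2}$. So (10) and (11) give $\mathcal E\le Cn^{-\beta/40}d_0$. Also $J\bar\rho(g)\to0$.

By (12), $d_{j+1}\ge(1-\bar\rho(g))d_j-\mathcal E$. It follows that $d_j\ge d_0/2$ for all $j\le J$ when $n$ is large. We can therefore absorb $\mathcal E$ into the multiplicative factor in (12):
$$d_{j+1}^2\ge(1-\zeta)^2\Phi(d_j^2),\qquad\zeta=\bar\rho(g)+Cn^{-\beta/40},\qquad J\zeta\to0.$$
By induction,
$$d_J^2\ge(1-\zeta)^{2J}\big(1-(1-d_0^2)^{2^J}\big).$$
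Since $2^Jd_0^2\ge c^2\Delta/(2\ell)\to\infty$, the right side tends to $1$. This contradicts (11) and proves (7).

**Step 6: the position.** Suppose $\mathbb P(|\xi_t-b_t|\le K\sqrt t)\ge\delta>0$ along a subsequence. Then $b_t/t\to v$ along it. Put $x=\lfloor b_t\rfloor$ and $k=\lceil(K+2)\sqrt t\rceil$.

By (3) and Lemma 5, $\xi_t^*-\xi_t=o(\sqrt t)$ a.s. So with probability at least $\delta-o(1)$ we have $T_{x-k}\le t<T_{x+k}$, and then $|T_x-t|\le T_{x+k}-T_{x-k}$. The last variable has mean $2\mu k=O(\sqrt x)$. By Markov's inequality, $\mathbb P(|T_x-t|\le K'\sqrt x)\ge\delta/2$ for some $K'$ and all large $t$ in the subsequence. This contradicts the assertion for $T_n$.

The conclusions of (a) and (b) are incompatible, and each was derived from a single value $\beta_0$. Hence finiteness of $\Gamma_\beta$ does not depend on $\beta$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

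By stationarity,
$$\mathbb E\tau_0^2\le\Gamma_\beta\le2\sum_{j\ge0}\mathbb E\big[\tau_0\tau_j;\ j\le(\tau_0\vee\tau_j)^\beta\big].\tag{13}$$

**(a)** Assume $\tau_0\in L^2$. For $j\ge2$, let $B_j=\{R_j\le j/2\}$ and $g=\lceil j/2\rceil$. Both $B_j$ and $\tau_j1_{B_j}$ depend only on $(W_k)_{k\ge g}$. Uniform mixing gives
$$\mathbb P\big(B_j^c\mid(W_k)_{k\le0}\big)\le\mathbb P(R>j/2)+\phi(g).$$
By Cauchy–Schwarz,
$$\mathbb E[\tau_0\tau_j;B_j^c]\le\|\tau_01_{B_j^c}\|_2\|\tau_j\|_2\le\|\tau_0\|_2^2\big(\mathbb P(R>j/2)+\phi(g)\big)^{1/2}.$$
On $B_j$, the definition of $\rho$ gives
$$\mathbb E[\tau_0\tau_j;\ B_j,\ \tau_0\vee\tau_j\ge j]\le2\mu\,\mathbb E[\tau_0;\tau_0\ge j]+2\rho(g)\|\tau_0\|_2^2 .$$
Both bounds are summable in $j$, since $\rho\le2\sqrt\phi$. Now use (13).

**(b)** Necessity is contained in (13). Bounding $\tau_0\tau_j$ by $(\tau_0\vee\tau_j)^2$ in (13) gives $\Gamma_\beta\le8\,\mathbb E\tau_0^{2+\beta}$. Take $\beta\le\delta$.

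**(c)** The entry $\gamma_n(i,j)$ is the expected number of visits to $(n,j)$, starting from $(n,i)$, before reaching layer $n+1$. The entry $a_n(i,j)$ is the expected number of steps from layer $n$ to $(n-1,j)$ in that time. Thus $G_k$ is the expected time spent in layer $-k$ before $T_1$, maximized over the starting height.

We may assume $p\le3$. Let $m_b=\max_iE_\omega^{(0,i)}T_1^b$. For $1<b\le3$, use the inequality
$$T_1^b\le b\sum_{t<T_1}(T_1-t)^{b-1}$$
and the Markov property, as in Kac's moment formula. From layer $-k$, the remaining time is a sum of $k+1$ crossing times. Hence
$$m_b\le b\sum_{k\ge0}(k+1)G_k\sum_{l=0}^km_{b-1}\circ\theta^{-l}.$$
By Hölder's inequality,
$$\|m_b\|_{p/b}\le b\,\|m_{b-1}\|_{p/(b-1)}\sum_k(k+1)^2\|G_k\|_p\qquad(1<b\le p).$$
By Jensen's inequality, $m_{p-2}\le(\sum_kG_k)^{p-2}\in L^{p/(p-2)}$. Taking $b=p-1$ and then $b=p$ gives $\mathbb E\tau_0^p\le\mathbb Em_p<\infty$. So (b) applies.

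Now suppose that $\|\gamma_0\|\le C$ and (ii) holds. Then $G_k\le C^{k+1}$, and $\mathbb EG_k^2$ decays exponentially. Hence $\mathbb EG_k^p\le C^{(k+1)(p-2)}\mathbb EG_k^2$ decays exponentially for $p>2$ close to $2$.

**(d)** Take $d=1$ and $q_n=0$. Cut $\mathbb Z$ into blocks by a stationary renewal process whose block lengths have law $w_k=c\,4^{-k}k^{-3}$, $k\ge1$. On a block of length $k$, put $p_n=2^{-k}$ and $r_n=1-2^{-k}$.

The pair (block length, position in the block) is an irreducible aperiodic Markov chain whose return times have exponential tails. It is therefore geometrically ergodic and exponentially $\alpha$-mixing [2].

Given $\omega$, the $\tau_n$ are independent and geometric, with mean $2^k$ on a block of length $k$. The block containing $0$ has length $k$ with probability proportional to $kw_k$. Hence
$$\mathbb E\tau_0^2\le C\sum_kkw_k4^k<\infty.$$
For large $k$, the event $\{\tau_0\ge2^k\}$ forces $\tau_0^\beta\ge k$, and $E_\omega[\tau_0;\tau_0\ge2^k]\ge c2^k$. Summing over the other sites of the block gives
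$$\Gamma_\beta\ge c\sum_{k\ge k_0}k(k-1)w_k4^k=\infty.\qquad∎$$

## 7. Proof of Theorem 3

We smooth the hitting time using Bernoulli parts of the summands. This idea is taken from [3], and was used on the strip in [5].

By Theorem 1(a), $s>0$. It suffices to treat sequences $(t,x)$ with $t\to\infty$ and $(x-vt)/\sqrt t\to y\in\mathbb R$. Then
$$\frac{t-\mu x}{\sqrt x}\to z:=-\mu^{3/2}y.$$
Primes refer to the walk with the given initial law, and $Y'_n$ are its entrance heights. By Lemma 4, it merges with the stationary walk before layer $x/2$, outside an event of rapid probability. Given $\mathcal G=\sigma(\omega,\,Y_n':n\ge0)$, its crossings are independent.

**Smoothness of the hitting time.** A holding step can be repeated. So for some $l$ and $\delta_0>0$, the following event $B$ has positive probability: there are crossing paths from $(0,Y_0)$ to $(1,Y_1)$ of lengths $l$ and $l+1$, each of quenched probability at least $\delta_0$. The function $1_B$ is tame.

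Let $\mathcal A_x\in\mathcal G$ be the event that the corresponding property holds for $(Y_n',Y'_{n+1})$ for at least $\mathbb P(B)x/4$ indices $n\in[0,x)$. By merging, Lemma 6(c) and Chebyshev's inequality, $\mathbb P(\mathcal A_x^c)=O(1/x)$.

For each such index $n$, the conditional characteristic function of $\tau_n'$ has modulus at most
$$1-2\delta_0+\delta_0|1+e^{i\lambda}|\le e^{-c\lambda^2}\qquad(|\lambda|\le\pi).$$
Put $\psi_x(k)=\mathbb P(T_x'=k\mid\mathcal G)$. Fourier inversion gives, on $\mathcal A_x$,
$$\psi_x(k)\le Cx^{-1/2},\qquad|\psi_x(k)-\psi_x(m)|\le C|k-m|/x.\tag{14}$$

**Visits to a site.** Let $\mathcal V_x$ be the set of $u\ge0$ such that the stationary walk is at $(x,i)$ at time $T_x+u$. Define $\mathcal V_x'$ likewise. The law of $\mathcal V_x$ does not depend on $x$. Counting each crossing without its endpoint, stationarity gives
$$\mathbb E|\mathcal V_0|=\sum_{n\ge0}\mathbb E[\text{number of visits of }\chi_0\text{ to }(-n,i)].$$
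These numbers sum over $i$ to $\mu$. So $\nu_i=v\,\mathbb E|\mathcal V_0|$ defines a probability vector.

Given $\mathcal G$, the set $\mathcal V_x'$ is independent of $T_x'$. Hence
$$\mathbb P(\xi_t'=x,\,y_t'=i)=\mathbb E\sum_{u\in\mathcal V_x'}\psi_x(t-u).$$
Such a sum is always at most $1$. We may therefore restrict to $\mathcal A_x$, and replace $\mathcal V'_x$ by $\mathcal V_x$, at a cost $O(1/x)$.

Put $\Pi_x=1_{\mathcal A_x}\sqrt x\,\psi_x(t)$, so that $\Pi_x\le C$. By dominated convergence, $\mathbb E\sum_{u\in\mathcal V_0}(1\wedge u/\sqrt x)\to0$. So (14) gives
$$\sqrt x\,\mathbb P(\xi_t'=x,\,y_t'=i)=\mathbb E\big[|\mathcal V_x|\,\Pi_x\big]+o(1).\tag{15}$$

**Passing to the limit.** Fix $m$ and put $N_x=|\mathcal V_x|\wedge m$. Replacing $|\mathcal V_x|$ by $N_x$ in (15) costs at most $C\,\mathbb E(|\mathcal V_0|-m)_+$. For $\delta>0$, (14) gives
$$\Pi_x=\frac{1_{\mathcal A_x}}{2\delta}\,\mathbb P\big(|T_x'-t|\le\delta\sqrt x\mid\mathcal G\big)+O(\delta)+o(1).$$
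With probability tending to one, $N_x$ equals $|\mathcal V'_x|\wedge m$, which is conditionally independent of $T'_x$. Hence
$$\mathbb E[N_x\Pi_x]=\frac1{2\delta}\,\mathbb E\big[N_x;\ |T_x'-t|\le\delta\sqrt x\big]+O(\delta)+o(1).$$

The variables $N_x$ and $(T_x'-\mu x)/\sqrt x$ are asymptotically independent. To see this, approximate $N_0$ in $L^1$ by a bounded function of finitely many coordinates of $W$. Replace $T_x'$ by $T_{x-\lceil x^{1/4}\rceil}$, which by (2) changes it by $o(\sqrt x)$ in probability. Then apply (1).

Now use Theorem 1(a), and let $x\to\infty$, $\delta\to0$ and $m\to\infty$, in that order. The right side of (15) converges to $\mu\nu_i\mathfrak n_s(z)$. Since $t/x\to\mu$,
$$\sqrt t\,\mathbb P(\xi_t'=x,\,y_t'=i)\to\nu_i\,\mu^{3/2}\,\mathfrak n_s(\mu^{3/2}y)=\nu_i\,\mathfrak n_\sigma(y).\qquad∎$$
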